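# A short proof of the Shmerkin–Yu theorem on dipole Kakeya sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bounded set $A\subset\mathbb R^n$ is a dipole Kakeya set if $A-A$ contains the unit sphere. We show by one elementary double count that every planar dipole Kakeya set has lower box dimension at least $2/3$. This bound is sharp, and it contains both lower bounds of Shmerkin and Yu: $4/7$ for lower box dimension and $2/3$ for Assouad dimension. We also replace their iterative construction of small dipole Kakeya sets by an explicit formula that works in every dimension.

## 1. Introduction

For a bounded set $A\subset\mathbb R^n$, let $N_\delta(A)$ be the least number of closed cubes of side $\delta$ that cover $A$. The lower box dimension of $A$ is
$$\underline{\dim}_B A=\liminf_{\delta\to0}\frac{\log N_\delta(A)}{\log(1/\delta)}.$$
The Assouad dimension $\dim_{\mathrm A}A$ is the infimum of those $s$ for which there is a constant $C$ with $N_r(A\cap B(x,R))\le C(R/r)^s$ for all $x\in A$ and $0<r<R$. Fixing $R>\operatorname{diam}A$ shows that $\dim_{\mathrm A}A\ge\underline{\dim}_BA$.

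A *dipole Kakeya set* is a bounded set $A\subset\mathbb R^n$ with $A-A\supset S^{n-1}$. We prove the following.

**Theorem.**

**(a)** *There is an absolute constant $c>0$ such that every dipole Kakeya set $A\subset\mathbb R^2$ satisfies*
$$N_\delta(A)\ge c\,\delta^{-2/3}\big(\log(1/\delta)\big)^{-1/3}\qquad(0<\delta\le 1/2).$$
*In particular, $\dim_{\mathrm A}A\ge\underline{\dim}_BA\ge 2/3$.*

**(b)** *For every $n\ge2$ there is a compact dipole Kakeya set $A\subset\mathbb R^n$ with*
$$\underline{\dim}_BA\le\frac{n(n-1)}{2n-1}.$$

### Previous results

The main theorem of Shmerkin and Yu [6, Theorem 1.1] consists of (b) and the two planar bounds $\underline{\dim}_BA\ge4/7$ and $\dim_{\mathrm A}A\ge2/3$. They asked whether $4/7$ can be replaced by $2/3$. Their proof of the bound $4/7$ splits into two cases according to a parameter that is optimised at the end. One case uses Córdoba's Kakeya maximal inequality [1], and the other uses a graph count and the geometry of nearly tangent annuli. The Assouad bound has a separate proof. Their examples come from repeatedly cutting and moving circular arcs, and the case $n\ge3$ is sketched.

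In a recent preprint, Córdoba and Sun [2, Theorem 3] state the sharp lower bound $n(n-1)/(2n-1)$ in all dimensions, which includes the planar value $2/3$. They also write out the Shmerkin–Yu construction for general $n$. Their lower-bound argument uses a greedy selection, dyadic pigeonholing and Hölder's inequality. In the plane it relies on the assertion that two $\delta$-squares more than $8\delta$ apart have boundedly many common neighbours in the discretised unit distance graph. That assertion is false (see Section 4), so the argument is incomplete as written.

### What is new

The proof of (a) is a single count of quadruples of directions. It uses only the Cauchy–Schwarz inequality and the formula for a chord of a circle. It needs no maximal function, dyadic pigeonholing or analysis of tangencies. It replaces both lower-bound arguments of [6] and gives the sharp exponent. To my knowledge it is the first complete proof of that exponent.

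The proof of (b) keeps the idea of [6], which is to move the two ends of a dipole alternately at rapidly decreasing scales. Here this is done in closed form, using binary digits.

No result from the literature is used in either proof. I make no claim about lower bounds for $n\ge3$.

Several ingredients have antecedents. Counting pairs of unit distances with a common endpoint goes back to Erdős [3], and [6] does this for $\delta$-squares. Counting longer configurations of edges with distinct differences is in the spirit of Katz and Tao [5]. Discarding close pairs resembles Wolff's two-ends reduction [7], and the final harmonic sum is as in [1]. Splitting digits into alternating blocks is a classical device [4, Chapter 7].

## 2. Proof of the lower bound

In this section all implied constants are absolute. Let $M=\lfloor1/\delta\rfloor\ge2$, and put
$$u_j=\big(\cos(j/M),\ \sin(j/M)\big),\qquad j=1,\dots,M.$$
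The only geometric fact we need is that a long chord of a circle is nearly determined by its vector.

**Lemma.** *Let $z\in\mathbb R^2$ and $0<d\le M$. There are $O(M/d)$ pairs $(i,j)$ with $|i-j|\ge d$ and $|u_j-u_i-z|\le6/M$.*

*Proof.* By symmetry it suffices to count pairs with $i<j$. Put $f(t)=2\sin(t/2)$, so that $f'\ge1/2$ on $[0,1]$. The chord $w=u_j-u_i$ has
$$\text{length }\ f\Big(\frac{j-i}{M}\Big)\ge\frac d{2M}\qquad\text{and argument }\ \frac\pi2+\frac{i+j}{2M}.$$
Any two of the chords being counted, $w$ and $w'$, satisfy $|w-w'|\le12/M$. Hence
$$\big||w|-|w'|\big|\le\frac{12}M,\qquad \Big|\frac w{|w|}-\frac{w'}{|w'|}\Big|\le\frac{2|w-w'|}{|w|}\le\frac{48}d.$$
The first inequality leaves $O(1)$ possible values of $j-i$. The second leaves $O(M/d)$ possible values of $i+j$. ∎

*Proof of (a).* Put $N=N_\delta(A)$ and $D=M/(6N)$. It suffices to prove
$$D^3=O(M\log M),\tag{1}$$
since then $N=M/(6D)$ is at least a constant times $M^{2/3}(\log M)^{-1/3}$. We may assume that $D>1$.

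**The graph.** Partition $A$ into $N$ cells of diameter at most $2/M$. For each $j$ choose $x_j,y_j\in A$ with $y_j-x_j=u_j$. Form a bipartite multigraph whose $2N$ vertices are a left copy and a right copy of each cell. Its edges are named $1,\dots,M$. Edge $j$ joins the left copy of the cell of $x_j$ to the right copy of the cell of $y_j$.

Let $r_j$ be the least integer $r\ge0$ such that one of the two ends of $j$ meets at least $D$ edges $l$ with $|l-j|\le r$. Choose such an end and call it the *tail* of $j$. Call the other end the *head*. If there is no such $r$, put $r_j=\infty$ and name the two ends arbitrarily. Since $D>1$, we have $r_j\ge1$. By definition:

* **(T)** if $r_j<\infty$, the tail of $j$ meets at least $D$ edges $l$ with $|l-j|\le r_j$;
* **(H)** the head of $j$ meets fewer than $D$ edges $l$ with $|l-j|<r_j$.

Let $W$ be the number of ordered quadruples of edges $(h,i,j,k)$ such that

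* $i\ne j$, and $i$ and $j$ have the same head;
* $h$ meets the tail of $i$, and $k$ meets the tail of $j$;
* $|h-i|\le|i-j|$ and $|k-j|\le|i-j|$.

No distinctness is required apart from $i\neq j$. We estimate $W$ in two ways.

**Choosing $(i,j)$ first.** By Cauchy–Schwarz, at least $M^2/(2N)=3DM$ ordered pairs $(i,j)$ have the same head, counting those with $i=j$. By (H), at most $DM$ of these pairs have $|i-j|<r_i$, and at most $DM$ have $|i-j|<r_j$. So at least $DM$ of them have $|i-j|\ge\max(r_i,r_j)\ge1$. For each such pair, (T) gives at least $D$ choices of $h$ and at least $D$ choices of $k$. Thus
$$W\ge D^3M.\tag{2}$$

**Choosing $(h,k)$ first.** Consider a quadruple counted by $W$, and write
$$u_j-u_i=(y_j-y_i)-(x_j-x_i).$$
If the common head of $i$ and $j$ is a left vertex, then each of the pairs $\{x_i,x_j\}$, $\{y_h,y_i\}$, $\{y_j,y_k\}$ lies in a single cell. So $u_j-u_i$ is within $6/M$ of $y_k-y_h$. If the common head is a right vertex, then in the same way $u_j-u_i$ is within $6/M$ of $x_h-x_k$.

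The triangle inequality gives $|h-k|\le3|i-j|$. Since $i\neq j$, it follows that
$$|i-j|\ge d:=\tfrac14\big(1+|h-k|\big).$$
For each $(h,k)$, apply the Lemma with this $d$, once with $z=y_k-y_h$ and once with $z=x_h-x_k$. We obtain
$$W=O\bigg(\sum_{h,k=1}^M\frac{M}{1+|h-k|}\bigg)=O(M^2\log M).\tag{3}$$

Together, (2) and (3) give (1). ∎

## 3. The construction

*Proof of (b).* Here implied constants depend only on $n$. For $m\ge1$ let $\rho_m=2^{-m!}$. For $e\in S^{n-1}$, let $p_m(e)$ be obtained by rounding each coordinate of $e$ down to a multiple of $\rho_m$. Put $p_0(e)=0$ and $b_m(e)=p_m(e)-p_{m-1}(e)$. Then
$$e=\sum_{m\ge1}b_m(e)$$
is the binary expansion of $e$, cut into blocks. Define
$$X=\Big\{\sum_{m\text{ odd}}b_m(e):e\in S^{n-1}\Big\},\qquad Y=\Big\{\sum_{m\text{ even}}b_m(e):e\in S^{n-1}\Big\},\qquad A=\overline{X\cup(-Y)}.$$

For every $m\ge1$ we have the following two facts.

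* The blocks $b_1(e),\dots,b_m(e)$ are determined by $p_m(e)$. This takes $O(\rho_m^{1-n})$ values, because the sphere meets $O(\rho_m^{1-n})$ cubes of the grid of side $\rho_m$.
* The later blocks have nonnegative coordinates and sum to $e-p_m(e)$. So the sum of any collection of them lies in $[0,\rho_m]^n$.

In particular $X$ and $Y$ are bounded, so $A$ is compact. Also $A-A\supset X+Y\supset S^{n-1}$.

Let $m\ge3$ be odd, and write $\rho=\rho_m$. The sums defining $X$ omit block $m+1$, and those defining $Y$ omit block $m$. By the two facts,

* $X$ is covered by $O(\rho^{1-n})$ closed cubes of side $\rho_{m+1}=\rho^{m+1}$;
* $Y$ is covered by $O(\rho_{m-1}^{1-n})=O(\rho^{(1-n)/m})$ closed cubes of side $\rho$.

Take $\delta=\rho^{(2n-1)/n}$. Then $\rho^{m+1}\le\delta\le\rho$, and a cube of side $\rho$ is covered by $O((\rho/\delta)^n)=O(\rho^{1-n})$ cubes of side $\delta$. Taking closures does not change $N_\delta$, so
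$$N_\delta(A)=O\big(\rho^{(1-n)(1+1/m)}\big)=O\Big(\delta^{-\frac{n(n-1)}{2n-1}\left(1+\frac1m\right)}\Big).$$
Letting $m\to\infty$ through odd values proves (b). ∎

## 4. Remark: common neighbours at scale $\delta$

This section is not needed for the proof. It explains why Section 2 counts quadruples of edges rather than pairs.

Two distinct unit circles meet in at most two points. If two separated $\delta$-squares likewise had $O(1)$ common neighbours, the exponent $2/3$ would follow directly from Cauchy–Schwarz. This is the case $n=m=2$ of the bound $C_{n,m}2^{k(n-m)}$ on common neighbours that is used, with $\delta=2^{-k}$, in the proof of [2, Theorem 3]. It fails even when each direction is used only once.

To see this, let $\delta=2^{-k}$ be small, and choose coordinates so that the grid squares are centred at the points of $\delta\mathbb Z^2$. Let $A$ consist of the points $a=(0,0)$ and $a'=(0,11\delta)$ together with the unit circles about them. Represent the direction $v_j=(\cos j\delta,\sin j\delta)$ by the pair $(a,a+v_j)$ for odd $j$, and by $(a',a'+v_j)$ for even $j$. For $0\le j\le\frac12\delta^{-1/2}$ we have
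$$|v_j-(1,j\delta)|\le\tfrac12(j\delta)^2\le\delta/8.$$
So for every odd $j$ with $11\le j\le\frac12\delta^{-1/2}$, the square centred at $(1,j\delta)$ contains both $a+v_j$ and $a'+v_{j-11}$. The squares containing $a$ and $a'$ are $10\delta$ apart, yet they have at least a constant times $\delta^{-1/2}$ common neighbours.

The factor $M/d$ in the Lemma allows for this multiplicity, and the two extra edges $h$ and $k$ compensate for it. The bound on the multiplicity is large only when $|h-k|$ is small, and there are correspondingly few such pairs $(h,k)$. The total loss is the logarithm in (3).
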